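\documentclass[centertags]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\comm}{comm}
\DeclareMathOperator{\ass}{ass}

\begin{document}

\title{On the universality of determinant functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
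Muro, Tonks and Witte attach a stable quadratic module, given by generators and
relations, to each Waldhausen or (strongly) triangulated category. They prove
that its Picard groupoid receives a universal determinant functor, in both the
commutative and the non-commutative sense. We give a short group-theoretic
proof of this theorem. Factorizations exist because a certain group is built by
successive semidirect products with $\mathbb Z$. They are unique because
certain commutators are central.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A short exact sequence $X\rightarrowtail Y\twoheadrightarrow Z$ of
finite-dimensional vector spaces gives an isomorphism of top exterior powers
$$\det(Z)\otimes\det(X)\cong\det(Y).$$
Knudsen and Mumford \cite{KM} extended this construction to complexes. Deligne
\cite{De} turned its formal properties into the definition of a determinant
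functor on an exact category, and showed that a universal one exists. Breuning
\cite{Br} did the same for triangulated categories.

Muro, Tonks and Witte \cite{MTW} treat six kinds of determinant functors at
once: ordinary and derived ones on Waldhausen categories, three kinds on
triangulated categories, and one on $3$-pretriangulated categories. Their main
theorem \cite[Theorem 1.5.4]{MTW} describes the universal example in each case.
Its target is the Picard groupoid of an explicitly presented stable quadratic
module $\D_*$. Moreover, it remains universal when the commutativity axiom is
dropped and arbitrary categorical groups are allowed as targets. Sumano
\cite{Su} later gave a proof, by model categories, that non-commutative
determinant functors are represented by a homotopy $2$-group.

The relations of $\D_*$ are a transcription of the axioms of a determinant
functor. The difficulty is that they are imposed in groups of nilpotency class
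two, whereas a categorical group need not be strict, symmetric or nilpotent in
any sense. In \cite{MTW} this gap is closed by comparing $2$-categories.
Categorical groups are strictified through their classification by $H^3$.
Tensor functors are strictified by induction on word length. The passage from
stable $2$-modules to stable quadratic modules is justified by a result quoted
from \cite[Remark 4.21]{MT}. For the non-commutative statement, a second
universal object is presented as a crossed module, and is given a bracket by
further inductions.

Our proof uses none of these four steps. We prove the non-commutative statement
directly, and deduce the commutative one from it in a few lines.

For existence, consider a non-commutative determinant functor with values in a
crossed module $M\to N$. It provides elements $c(X,Y)\in M$ which compare the
two ways of splitting $X\sqcup Y$. We adjoin to $M$ one generator for each
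object, and declare $c(X,Y)$ to be the commutator of the generators $Y$ and $X$
whenever $X\neq Y$. Adjoining a generator amounts to forming a semidirect
product with $\mathbb Z$, so $M$ does not collapse. The resulting extension of
a free abelian group by $M$ yields a stable quadratic module, and the
presentation of $\D_*$ can be applied to it.

For uniqueness, we form the group of all possible components of a natural
transformation between two tensor functors. The prescribed components have
central commutators in this group. Hence they too lie in a stable quadratic
module, and the presentation applies again.

Two computations are taken from \cite{MTW}, and we reproduce both with proofs.
One is the translation of axioms into relations in Section \ref{systems}. The
other is Lemma \ref{identities}, which occurs in the proof of
\cite[Proposition 4.4.3]{MTW} and is credited there to Witte
\cite[Lemma 2.2.3]{Wi}; the phenomenon behind it was noticed by Deligne.
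Describing a tensor functor by a group extension is the idea of Noohi's
butterflies \cite{No}. The proof of Lemma \ref{embedding} follows the usual way
of checking a polycyclic presentation. Our auxiliary Picard groupoid has an
abelian group of objects; Johnson and Osorno \cite{JO} obtain models of this
kind by cohomological methods. We do not use the results of \cite{No} or
\cite{JO}. Beyond basic facts about monoidal categories, the proof of Theorem
\ref{main} quotes only the standard construction behind Mac Lane's strictness
theorem and the description of strict categorical groups by crossed modules.
Both are stated in Section \ref{strict}.

The identification of $\D_*$ with the $1$-type of a $K$-theory spectrum
\cite[Theorem 1.6.3]{MTW} is a separate result, based on \cite{MT}. We neither
use it nor reprove it.

\section{Determinant functors}

This section contains the definitions and the statement of the theorem, with
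the conventions of \cite{MTW}. The proof occupies Sections \ref{sec2} and
\ref{sec3}. All categories are small. Groups are written additively even when
they are not abelian, and $[x,y]=-x-y+x+y$.

\subsection{For $S_\bullet$-categories}

A \emph{categorical group} is a monoidal groupoid in which tensoring with any
object is an equivalence. A \emph{Picard groupoid} is a symmetric categorical
group. We write $\ass$ and $\comm$ for the constraints, and
$\mu\colon Tx\otimes Ty\to T(x\otimes y)$ for the structure maps of a tensor
functor $T$.

\begin{defn}
An \emph{$S_\bullet$-category} is a simplicial category $\C C_\bullet$ in which
$\C C_0$ is terminal, each $\C C_n$ has finite coproducts, and these are
preserved by faces and degeneracies. It comes with a simplicial subcategory
$\we\C C_\bullet$ of \emph{weak equivalences}, which contains the isomorphisms
and is closed under finite coproducts. Only the levels $n\leq3$ need to be
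given.

We refer to the objects of $\C C_1$, $\C C_2$ and $\C C_3$ as \emph{objects},
\emph{triangles} and \emph{octahedra}. The totally degenerate ones are initial,
and are denoted by $0$. We write $\Delta=(X\to Y\to Z)$ for a triangle with
$d_2\Delta=X$, $d_1\Delta=Y$ and $d_0\Delta=Z$. Thus
$$s_1X\sqcup s_0Y=(X\to X\sqcup Y\to Y),\qquad
s_0X\sqcup s_1Y=(Y\to X\sqcup Y\to X).$$
\end{defn}

\begin{defn}\label{detdef}
Let $\C G$ be a categorical group. A \emph{non-commutative determinant functor}
$\delta\colon\C C_\bullet\to\C G$ is a functor $\delta\colon\we\C C_1\to\C G$
with a morphism
$$\delta(\Delta)\colon\delta(Z)\otimes\delta(X)\To\delta(Y)$$
for each triangle $\Delta=(X\to Y\to Z)$. These morphisms must be natural on
$\we\C C_2$, and each octahedron $\Theta$ must satisfy the \emph{associativity}
axiom
$$\delta(d_1\Theta)\circ(1\otimes\delta(d_3\Theta))
=\delta(d_2\Theta)\circ(\delta(d_0\Theta)\otimes1)\circ\ass.$$
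If $\C G$ is a Picard groupoid, we call $\delta$ a \emph{determinant functor}
when it also satisfies the \emph{commutativity} axiom
$$\delta(s_0X\sqcup s_1Y)\circ\comm=\delta(s_1X\sqcup s_0Y).$$
In both cases, a \emph{morphism} $\alpha\colon\delta\to\delta'$ is a natural
transformation such that
$\alpha_Y\circ\delta(\Delta)=\delta'(\Delta)\circ(\alpha_Z\otimes\alpha_X)$ for
every triangle. We obtain groupoids $\Det^{nc}(\C C_\bullet,\C G)$ and
$\Det(\C C_\bullet,\C G)$. The composite $T\delta$ with a tensor functor $T$ is
defined on triangles by $T(\delta(\Delta))\circ\mu$.
\end{defn}

\begin{rem}\label{convention}
We choose coproducts in $\C C_1$ with $X\sqcup0=X=0\sqcup X$. By naturality,
the commutativity axiom does not depend on this choice. As in \cite{MTW}, we
suppress the canonical isomorphisms between faces of coproducts and coproducts
of faces. Precisely, when the faces of $\Delta$ are renamed by isomorphisms
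$u_i\colon d_i\Delta\to X_i$, the symbol $\delta(\Delta)$ stands for
$\delta(u_1)\circ\delta(\Delta)\circ(\delta(u_0)\otimes\delta(u_2))^{-1}$.
Naturality and associativity still hold, since the inserted isomorphisms
cancel. In the following examples coproducts can be formed termwise, and then
all the $u_i$ are identities.
\end{rem}

\begin{exm}\label{six}
Let $\C W$ be a Waldhausen category, $\C T$ a triangulated category, and
$\C T_3$ a $3$-pretriangulated category \cite{Ma}. The six notions of
\cite[Section 1]{MTW} are Definition \ref{detdef} for the following choices,
with the usual faces and degeneracies \cite{Wa,Ne,Ma}.
\begin{center}\small
\begin{tabular}{llll}
 &$\C C_1$&$\C C_2$&$\C C_3$\\ \hline
Waldhausen&$\C W$&$S_2\C W$&$S_3\C W$\\
derived&$\Ho\C W$&$\Ho S_2\C W$&$\Ho S_3\C W$\\
Breuning&$\C T$&distinguished triangles&octahedra\\
special&$\C T$&distinguished triangles&special octahedra\\
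virtual&$\C T$&virtual triangles&virtual octahedra\\
$3$-pretriangulated&$\C T_3$&distinguished triangles&distinguished octahedra
\end{tabular}
\end{center}
Weak equivalences are termwise in the first row, and are the isomorphisms in
the others.

Termwise coproducts exist in the first row, and they preserve weak equivalences
by the gluing axiom. Their adjunction with the diagonal therefore descends to
homotopy categories, which settles the second row. Distinguished triangles and
contractible triangles are closed under finite direct sums. Hence so are the
classes in the next three rows. Indeed, an octahedron is special if its two
Mayer--Vietoris triangles are distinguished. A triangle is virtual if, after
adding a contractible one, any one of its arrows can be replaced so as to make
it distinguished; virtual octahedra are those whose four faces $d_i\Theta$ are
virtual. For the last row, let $\Theta$ and $\Theta'$ be distinguished. The
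axioms provide a distinguished $\Theta''$ whose base is the sum of their bases,
and extend the two projections to a map $\Theta''\to\Theta\oplus\Theta'$. This
map is invertible by the five lemma, so $\Theta\oplus\Theta'$ is distinguished.
\end{exm}

\subsection{Crossed modules and stable quadratic modules}

A \emph{crossed module} $C_*$ is a homomorphism $\partial\colon C_1\to C_0$
with a right action of $C_0$ on $C_1$ such that
$$\partial(m^x)=-x+\partial m+x,\qquad m^{\partial n}=-n+m+n.$$
It defines a categorical group $\Gamma C_*$ whose objects are the elements of
$C_0$. The morphisms are the pairs $(x,m)\colon x+\partial m\to x$, with
composition and tensor product
$$(x,m)\circ(x+\partial m,n)=(x,m+n),\qquad (x,m)+(y,n)=(x+y,m^y+n).$$
Morphisms of crossed modules induce strict tensor functors.

\begin{defn}[\cite{Ba}]
A \emph{stable quadratic module} is a group homomorphism
$\partial\colon C_1\to C_0$ together with a homomorphism
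$\br{\cdot,\cdot}\colon C_0^{ab}\otimes C_0^{ab}\to C_1$ such that
$$\br{x,y}+\br{y,x}=0,\qquad\partial\br{x,y}=[y,x],\qquad
\br{\partial m,\partial n}=[n,m].$$
Morphisms are pairs of homomorphisms preserving $\partial$ and the bracket.
\end{defn}

A stable quadratic module is a crossed module for the action
$m^x=m+\br{x,\partial m}$. This action fixes every bracket, because the
boundary of a bracket vanishes in $C_0^{ab}$. The morphisms
$(x+y,\br{x,y})\colon y+x\to x+y$ make $\Gamma C_*$ a Picard groupoid.

\subsection{Universal determinant functors}

From now on we fix an $S_\bullet$-category $\C C_\bullet$.

\begin{defn}[{\cite[Definition 4.3.1]{MTW}}]
The stable quadratic module $\D_*$ has a generator $[X]$ of degree $0$ for each
object. It has generators $[f]$ and $[\Delta]$ of degree $1$ for each weak
equivalence $f$ in $\C C_1$ and each triangle $\Delta$. The relations are:
\begin{itemize}
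\item[(R1)] $\partial[f]=-[X']+[X]$ for $f\colon X\to X'$;
\item[(R2)] $\partial[\Delta]=-[Y]+[Z]+[X]$ for $\Delta=(X\to Y\to Z)$;
\item[(R3)] $[0]=0$ in degree $0$;
\item[(R4)] $[1_X]=0$;
\item[(R5)] $[s_0X]=0=[s_1X]$;
\item[(R6)] $[gf]=[g]+[f]$;
\item[(R7)] $[d_2\Phi]+[d_0\Phi]^{[d_2\Delta]}=-[\Delta']+[d_1\Phi]+[\Delta]$
for $\Phi\colon\Delta\to\Delta'$ in $\we\C C_2$;
\item[(R8)] $[d_1\Theta]+[d_3\Theta]=[d_2\Theta]+[d_0\Theta]^{[d_2d_3\Theta]}$
for each octahedron $\Theta$;
\item[(R9)] $\br{[X],[Y]}=-[s_0X\sqcup s_1Y]+[s_1X\sqcup s_0Y]$.
\end{itemize}
When faces are renamed as in Remark \ref{convention}, $[\Delta]$ stands for
$[u_1]+[\Delta]-[u_0]^{[d_2\Delta]}-[u_2]$.
\end{defn}

We put $V=\Gamma\D_*$. We write $\Hom^\otimes$ for the groupoid of tensor
functors and tensor natural transformations, and $\Hom^\otimes_c$ for its full
subgroupoid of symmetric tensor functors.

\begin{thm}[Muro--Tonks--Witte]\label{main}
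The formulas
$$\det(X)=[X],\qquad\det(f\colon X\to X')=([X'],[f]),\qquad
\det(\Delta)=([d_1\Delta],[\Delta])$$
define a determinant functor $\det\colon\C C_\bullet\to V$. For every
categorical group $\C G$ and every Picard groupoid $\C P$, composition with
$\det$ gives equivalences
$$\Hom^\otimes(V,\C G)\To\Det^{nc}(\C C_\bullet,\C G),\qquad
\Hom^\otimes_c(V,\C P)\To\Det(\C C_\bullet,\C P).$$
\end{thm}

This is the universality asserted in
\cite[Theorem 4.3.4 and Corollary 4.4.5]{MTW}. Essential surjectivity says that
every $\delta$ has a factorization $T\det\cong\delta$. Full faithfulness says
that two factorizations are related by a unique compatible tensor natural
transformation. Specializing to Example \ref{six} gives
\cite[Theorem 1.5.4]{MTW}.

\begin{cor}
In each of the six cases of Example \ref{six}, $\det$ is a universal
determinant functor, and it is also universal among non-commutative determinant
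functors.
\end{cor}

\section{Strict categorical groups}\label{sec2}

Here we replace a non-commutative determinant functor by a family of elements
in a crossed module. No symmetry is involved, and no tensor functor is
strictified.

\subsection{Strictifying the target}\label{strict}

A categorical group is \emph{strict} if it is strict as a monoidal category and
its objects form a group. We use two classical facts.
\begin{itemize}
\item[(A)] A strict categorical group is isomorphic to $\Gamma C_*$, where
$C_0$ is the group of objects, $C_1$ is the group of morphisms with target $0$
under the tensor product, $\partial$ is the source map, and $C_0$ acts by
conjugation with identity morphisms \cite{BS}.
\item[(B)] Let $\C M$ be a monoidal category. Consider the endofunctors $P$ of
$\C M$ equipped with natural isomorphisms $P(x)\otimes y\cong P(x\otimes y)$
compatible with associativity. With the natural transformations respecting
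these isomorphisms, they form a strict monoidal category $e(\C M)$ under
composition, and $x\mapsto x\otimes-$ is a tensor equivalence
$\C M\to e(\C M)$. See \cite[Section 1]{JS} and
\cite[proof of Theorem 2.8.5]{EGNO}.
\end{itemize}

The next lemma is well known, see for instance \cite{BL}. It follows by
applying (B) to a skeleton; compare the study of self-equivalences of groupoids
in \cite{El}.

\begin{lem}\label{skeleton}
Every categorical group $\C G$ is tensor equivalent to $\Gamma C_*$ for some
crossed module $C_*$.
\end{lem}

\begin{proof}
Transporting the tensor product to a skeleton, we may suppose that $\C G$ is
skeletal. Each $P$ in $e(\C G)$ admits an isomorphism $\theta\colon PP'\cong1$
in $e(\C G)$, and its underlying functor is an equivalence. A self-equivalence
of a skeletal category is invertible. Transport the structure of $P'$ along
$P^{-1}\theta\colon P'\cong P^{-1}$. This turns $\theta$ into an identity. So
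the objects of $e(\C G)$ form a group, and (A) applies.
\end{proof}

\subsection{Determinant functors with strict target}\label{systems}

\begin{defn}
A \emph{system} in a crossed module $C_*$ is a family of elements
$\{X\}\in C_0$ and $\{f\},\{\Delta\}\in C_1$ satisfying (R1--8). Given a
system, we put
$$c(X,Y)=-\{s_0X\sqcup s_1Y\}+\{s_1X\sqcup s_0Y\}\in C_1.$$
\end{defn}

By (R2),
\begin{equation}\label{dc}
\partial c(X,Y)=[\{Y\},\{X\}].
\end{equation}
We will use $\D_*$ only through its defining property: morphisms from $\D_*$ to
a stable quadratic module correspond to the systems in it which satisfy (R9),
that is, $c(X,Y)=\br{\{X\},\{Y\}}$.

Given any family of elements as above, set
$$\delta(X)=\{X\},\qquad\delta(f\colon X\to X')=(\{X'\},\{f\}),\qquad
\delta(\Delta)=(\{d_1\Delta\},\{\Delta\}).$$
Relations (R1) and (R2) say that these morphisms of $\Gamma C_*$ have the
correct sources. Relations (R4) and (R6) say that $\delta$ is a functor.
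Naturality reads
$$\{d_1\Phi\}+\{\Delta\}=\{\Delta'\}+\{d_0\Phi\}^{\{d_2\Delta'\}}+\{d_2\Phi\},$$
which is (R7) because $m+n=n+m^{\partial n}$. Associativity is (R8). If $C_*$
is a stable quadratic module, commutativity is (R9). In particular, $\det$ is a
determinant functor.

Call a non-commutative determinant functor
$\delta\colon\C C_\bullet\to\Gamma C_*$ \emph{normalized} if it sends the
object $0$ to $0$ and the triangle $0$ to the identity.

\begin{lem}\label{normalize}
Systems in $C_*$ correspond in this way to normalized non-commutative
determinant functors. Every non-commutative determinant functor
$\delta\colon\C C_\bullet\to\Gamma C_*$ is isomorphic to a normalized one.
\end{lem}

\begin{proof}
For the first claim, it remains to derive (R5) from normalization. Since the
zero triangle has value $0$, relation (R8) for $s_0s_0X$ and $s_1s_1X$ reads
$\{s_0X\}=2\{s_0X\}$ and $2\{s_1X\}=\{s_1X\}$, as required.

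For the second, let $z$ be the image of the object $0$. The zero triangle gives
a morphism $z+z\to z$, which equals $u+1_z$ for a unique $u\colon z\to0$.
Transport $\delta$ along $u$ at the object $0$, and along identities at all
other objects. The zero triangle now goes to
$u\circ(u+1_z)\circ(u+u)^{-1}=1_0$.
\end{proof}

\section{A direct approach to universality}\label{sec3}

In the first three subsections we fix a system in a crossed module
$C_*=(\partial\colon M\to N)$, and we abbreviate $m^{\{X\}}$ to $m^X$.

\subsection{Moving an object past a triangle}

This is the only place where we compute with coproducts. The argument is that
of \cite[Lemma 2.2.3]{Wi}, in the form given in \cite[Section 4.4]{MTW}.

\begin{lem}\label{identities}
For objects $U$ and $W$, a weak equivalence $f\colon X\to X'$ and a triangle
$\Delta=(X\to Y\to Z)$, we have:
\begin{enumerate}
\item $c(U,0)=0$ and $c(W,U)=-c(U,W)$;
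\item $c(U,X')+\{f\}^U=\{f\}+c(U,X)$;
\item $c(U,Y)+\{\Delta\}^U=\{\Delta\}+c(U,Z)^X+c(U,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a_W=\{s_1U\sqcup s_0W\}$ and $b_W=\{s_0U\sqcup s_1W\}$, so that
$c(U,W)=-b_W+a_W$.

(1) We have $a_0=b_0=0$ by (R5). Let $\tau\colon U\sqcup W\to W\sqcup U$
exchange the summands. Relation (R7) gives $\{s_0W\sqcup s_1U\}=\{\tau\}+a_W$
and $\{s_1W\sqcup s_0U\}=\{\tau\}+b_W$. Hence $c(W,U)=-a_W+b_W$.

(2) Relation (R7) for $1_{s_1U}\sqcup s_0f$ and $1_{s_0U}\sqcup s_1f$ gives
$$a_{X'}+\{f\}^U=\{1_U\sqcup f\}+a_X,\qquad b_{X'}+\{f\}=\{1_U\sqcup f\}+b_X.$$
So both sides of (2) equal $-b_{X'}+\{1_U\sqcup f\}+a_X$.

(3) Put $v=\{s_1U\sqcup\Delta\}$ and $w=\{s_0U\sqcup\Delta\}$. We apply (R8) to
the three octahedra which insert $U$ before $X$, between $X$ and $Z$, and after
$Z$:
\begin{align*}
s_1s_1U\sqcup s_0\Delta&\colon& v+a_X&=a_Y+\{\Delta\}^U,\\
s_0s_1U\sqcup s_1\Delta&\colon& v+b_X&=w+a_Z^X,\\
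s_0s_0U\sqcup s_2\Delta&\colon& b_Y+\{\Delta\}&=w+b_Z^X.
\end{align*}
Using these equations in turn,
\begin{align*}
c(U,Y)+\{\Delta\}^U&=-b_Y+v+a_X\\
&=-b_Y+w+a_Z^X+c(U,X)\\
&=\{\Delta\}-b_Z^X+a_Z^X+c(U,X).\qedhere
\end{align*}
\end{proof}

\subsection{An extension of a free abelian group}

Let $F$ be the free group on the objects other than $0$. We regard the object
$0$ as the neutral element of $F$. The group $F$ acts on $M$ through
$X\mapsto\{X\}$. Form the semidirect product and the homomorphism
$$L=F\ltimes M,\qquad\rho\colon L\To N,\qquad\rho(X)=\{X\},\quad
\rho(m)=\partial m.$$
For $e\in L$ and $m\in M$ we have $-e+m+e=m^{\rho(e)}$, since this holds for
$e\in F$ and for $e\in M$. In particular, \emph{$\Ker\rho$ commutes with $M$}.

For each object $U$, define an endomorphism $\theta_U$ of $L$ by
$$\theta_U(m)=m^U,\qquad\theta_U(X)=X+c(U,X).$$
This respects the action of $F$ on $M$, because
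$\rho\theta_U(X)=-\{U\}+\{X\}+\{U\}$ by \eqref{dc}. It is bijective on $M$ and
induces the identity on $L/M$, so it is an automorphism. Put
$$R=\{r\in\Ker\rho\;:\;\theta_U(r)=r\text{ for all }U\}.$$
This subgroup is normal in $L$. Indeed, given $e\in L$, we have
$\theta_U(e)=e+m$ for some $m\in M$, and $m$ commutes with $-e+r+e\in\Ker\rho$.
As $R$ and $M$ are commuting normal subgroups, we obtain a crossed module
$$H_*=(R\times M\To L),\qquad(r,m)\mapsto r+m,$$
on which $L$ acts by conjugation. The second projection and $\rho$ form a
morphism $\rho_*\colon H_*\to C_*$.

\begin{lem}\label{lift}
The given system lifts along $\rho_*$ to a system in $H_*$ whose value on an
object $X$ is $X\in L$.
\end{lem}

\begin{proof}
For $f\colon X\to X'$ and $\Delta=(X\to Y\to Z)$, put
$$r_f=-X'+X-\{f\},\qquad r_\Delta=-Y+Z+X-\{\Delta\}.$$
These lie in $\Ker\rho$ by (R1) and (R2). Each has the form $r=-t+s-g$, where
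$(s,t,g)$ is $(X,X',\{f\})$ or $(Z+X,Y,\{\Delta\})$. Fix $U$, and write
$\theta_U(x)=x+c_x$ for $x\in F$. Then $c_{Z+X}=c(U,Z)^X+c(U,X)$, so parts (2)
and (3) of Lemma \ref{identities} both say that $c_t+g^U=g+c_s$. Therefore
$$\theta_U(r)=-c_t-t+s+c_s-g^U=-c_t+r+(g+c_s-g^U)=-c_t+r+c_t=r,$$
and $r\in R$.

The elements $X$, $(r_f,\{f\})$ and $(r_\Delta,\{\Delta\})$ satisfy (R1--3) by
construction. It follows that the two sides of each of (R4--8) have the same
boundary. They also have the same coordinate in $M$. An element of $R\times M$
is determined by these two data, so (R4--8) hold.
\end{proof}

The analogue of $c(X,Y)$ for the lifted system has boundary $[Y,X]$, by
\eqref{dc}, and second coordinate $c(X,Y)$. Its first coordinate is therefore
\begin{equation}\label{k}
k(X,Y)=[Y,X]-c(X,Y)\in R.
\end{equation}
This element vanishes if $X$ or $Y$ is $0$. Let $J\subset R$ be the normal
subgroup of $L$ generated by the $k(X,Y)$ with $X\neq Y$. Then
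$$A=L/(J+M)=F^{ab}$$
is free abelian. The key point is that $L/J$ is an extension of $A$ by $M$
itself.

\begin{lem}\label{embedding}
We have $J\cap M=0$.
\end{lem}

\begin{proof}
For a finite set $S$ of objects other than $0$, let $L_S\subset L$ be the
subgroup generated by $M$ and $S$. Let $J_S$ be the normal subgroup of $L_S$
generated by the $k(X,Y)$ with $X\neq Y$ in $S$. Every element of $J$ lies in
some $J_S$. So it suffices to show that $M\to L_S/J_S$ is injective. This is
clear for $S=\varnothing$.

Suppose it holds for $S$, and let $S'=S\cup\{U\}$ with $U\notin S$. The
automorphism $\theta_U$ restricts to an automorphism of $L_S$, and it fixes
every $k(X,Y)$ by \eqref{k}. Hence it induces an automorphism of $L_S/J_S$.
Form the semidirect product
$$E=\mathbb Z\ltimes(L_S/J_S),\qquad -u+e+u=\theta_U(e),$$
where $u$ generates $\mathbb Z$. Since $-u+m+u=m^U$, the projection
$L_S\to L_S/J_S$ extends to a homomorphism $L_{S'}\to E$ with $U\mapsto u$. For
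$X\in S$, this homomorphism sends $[X,U]$ to $-X+\theta_U(X)=c(U,X)$. Thus it
kills $k(U,X)$, and also $k(X,U)$ by Lemma \ref{identities}~(1). So it factors
through $L_{S'}/J_{S'}$. It is injective on $M$ by hypothesis, which completes
the induction.
\end{proof}

\subsection{The existence of factorizations}

Write $\bar e\in A$ for the image of $e\in L$.

\begin{lem}\label{Q}
The map $R/J\to A$, $r\mapsto\bar r$, is a stable quadratic module $Q_*$ with
bracket $\br{\bar X,\bar Y}=k(X,Y)$. The action of $A$ on $R/J$ is induced by
conjugation in $L$.
\end{lem}

\begin{proof}
We compute in $L/J$. There $k(X,Y)=0$ for $X\neq Y$, while $k(X,X)=-c(X,X)$
comes from $R\cap M$. An element $m\in R\cap M$ is central in $L$: it commutes
with $M$, and $m^U=\theta_U(m)=m$ for all $U$. The formula in the statement
therefore defines a bilinear map on the free abelian group $A$, with values
central in $L/J$. It is antisymmetric, because $2c(X,X)=0$ by Lemma
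\ref{identities}~(1). Its values map to $0$ in the abelian group $A$. This
proves the first two axioms.

Next, for every object $U$ and every $e\in L$, the following holds in $L/J$:
$$-U+e+U=\theta_U(e)+\br{\bar U,\bar e}.$$
Indeed, both sides are homomorphisms in $e$. They agree on $M$ by the
definition of $\theta_U$. They agree on an object $X$ because
$-U+X+U=X+[X,U]=X+c(U,X)+k(U,X)$. Since $\theta_U$ fixes $R$, we deduce that
$$-e+r+e=r+\br{\bar e,\bar r}\qquad(r\in R)$$
for $e=U$. This equation also holds for $e\in M$. As brackets are central, it
then holds for all $e\in L$, which is the claim about the action. Taking
$e=r'\in R$ gives the third axiom, $[r,r']=\br{\bar r',\bar r}$.
\end{proof}

\begin{prop}\label{existence}
For every non-commutative determinant functor $\delta\colon\C C_\bullet\to\C G$
there is a tensor functor $T\colon V\to\C G$ with $T\det\cong\delta$.
\end{prop}

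\begin{proof}
By Lemmas \ref{skeleton} and \ref{normalize}, we may suppose that
$\C G=\Gamma C_*$ and that $\delta$ comes from a system. Lemma \ref{lift} gives
$\tilde\delta\colon\C C_\bullet\to\Gamma H_*$ with
$(\Gamma\rho_*)\tilde\delta=\delta$.

By Lemma \ref{Q}, the projections $R\times M\to R/J$ and $L\to A$ form a
morphism of crossed modules $p\colon H_*\to Q_*$. It takes the lifted system to
a system in $Q_*$, which satisfies (R9) by \eqref{k} and the definition of the
bracket. We get a morphism $\varphi\colon\D_*\to Q_*$ with
$(\Gamma\varphi)\det=(\Gamma p)\tilde\delta$, and hence strict tensor functors
$$V\xrightarrow{\;\Gamma\varphi\;}\Gamma Q_*
\xleftarrow{\;\Gamma p\;}\Gamma H_*\xrightarrow{\;\Gamma\rho_*\;}\C G.$$

The morphism $p$ is surjective in both degrees. Its kernel is
$J\times M\to J+M$, which is bijective by Lemma \ref{embedding}. So, for
$e\in L$, each element of $Q_1$ with boundary $\bar e$ has exactly one lift to
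$H_1$ with boundary $e$. Thus $\Gamma p$ is fully faithful, and it is
surjective on objects. Let $P$ be a tensor quasi-inverse of $\Gamma p$, and put
$T=(\Gamma\rho_*)P(\Gamma\varphi)$. Then
\[T\det=(\Gamma\rho_*)P(\Gamma p)\tilde\delta
\cong(\Gamma\rho_*)\tilde\delta=\delta.\qedhere\]
\end{proof}

\subsection{The uniqueness of factorizations}

\begin{prop}\label{uniqueness}
Let $T,T'\colon V\to\C G$ be tensor functors to a categorical group, and let
$\alpha\colon T\det\to T'\det$ be a morphism. There is a unique tensor natural
transformation $\beta\colon T\Rightarrow T'$ with $\beta_{[X]}=\alpha_X$ for
every object $X$.
\end{prop}

\begin{proof}
Let $\C K$ be the groupoid of pairs $(x,a)$, where $x\in\D_0$ and
$a\colon Tx\to T'x$. A morphism $(x,a)\to(y,b)$ is a morphism $g\colon x\to y$
of $V$ with $T'(g)\circ a=b\circ T(g)$. Define
$$(x,a)+(y,b)=(x+y,\;\mu'\circ(a\otimes b)\circ\mu^{-1}),$$
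and add morphisms as in $V$. The tensor functor axioms for $T$ and $T'$ make
this operation strictly associative and unital, with unit
$(0,\,T0\cong I\cong T'0)$. Every $(x,a)$ has a right inverse $(-x,b)$, because
$b\mapsto a\otimes b$ is a bijection of sets of morphisms. So the objects form
a group $K$, and $\C K$ is a strict categorical group. Tensor natural
transformations $T\Rightarrow T'$ are exactly the strict tensor functors which
are sections of the projection $\pi\colon\C K\to V$.

A morphism of $V$ has a unique lift to $\C K$ with prescribed target. Hence the
crossed module of $\C K$ given by (A) has the form
$\tilde\partial\colon\D_1\to K$, where $\pi\tilde\partial=\partial$ and $K$
acts through $\pi$. The conditions on $\alpha$ say that $\det$ lifts to a
non-commutative determinant functor with values in $\C K$, given on objects by
$\tilde X=([X],\alpha_X)$. This lift is normalized: the morphism
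$\tilde0+\tilde0\to\tilde0$ assigned to the zero triangle lies over an
identity, so it is an identity, and $\tilde0=0$. Thus the elements $\tilde X$,
$[f]$ and $[\Delta]$ form a system in $\tilde\partial\colon\D_1\to K$. By (R9)
and \eqref{dc},
$$\tilde\partial\br{[X],[Y]}=[\tilde Y,\tilde X].$$

The action of $K$ fixes all brackets, and $\tilde\partial$ is equivariant.
Therefore these commutators are central in $K$. It follows that the subgroup
$B_0\subset K$ generated by the $\tilde X$ has nilpotency class at most two. So
$\tilde\partial\br{\pi x,\pi y}=[y,x]$ for all $x,y\in B_0$, both sides being
bilinear. Consequently $B_1=\tilde\partial^{-1}(B_0)\to B_0$, with the bracket
$\br{\pi x,\pi y}$, is a stable quadratic module $B_*$. It contains the above
system, which satisfies (R9).

We obtain a morphism $\sigma\colon\D_*\to B_*$. Its composite with the
projection $B_*\to\D_*$ fixes the generators, so it is the identity. Hence
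$\Gamma\sigma$ is a section of $\pi$ with $[X]\mapsto\tilde X$, as required.
There is only one such section, since the $[X]$ generate $\pi(B_0)=\D_0$.
\end{proof}

\subsection{The commutative case}

\begin{lem}\label{symmetric}
A tensor functor $T\colon V\to\C P$ to a Picard groupoid is symmetric if and
only if $T\det$ satisfies the commutativity axiom.
\end{lem}

\begin{proof}
For $x,y\in\D_0$, put
$\gamma_{x,y}=\mu^{-1}\circ T(\comm)\circ\mu\colon Tx\otimes Ty\to Ty\otimes Tx$.
Write $x\perp y$ if $\gamma_{x,y}$ equals the symmetry constraint of $\C P$.
This relation is symmetric. By definition, $T$ is symmetric if and only if
$x\perp y$ for all $x$ and $y$. Since $\det$ satisfies the commutativity axiom,
$T\det$ does so if and only if $[X]\perp[Y]$ for all objects $X$ and $Y$.

Identify $T(x+x')$ with $Tx\otimes Tx'$ by $\mu$, and omit associativity
constraints. The hexagon axiom of $V$ gives
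$$\gamma_{x+x',y}=(\gamma_{x,y}\otimes1)\circ(1\otimes\gamma_{x',y}),$$
and the symmetry constraint of $\C P$ satisfies the same equation. Any two of
the three values in this equation determine the third. So, for fixed $y$, the
set of all $x$ with $x\perp y$ is either empty or a subgroup. As the $[X]$
generate $\D_0$, the relations $[X]\perp[Y]$ imply $x\perp[Y]$ for all $x$, and
then $x\perp y$ for all $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section \ref{systems} that $\det$ is a determinant functor. The first
functor in the statement is essentially surjective by Proposition
\ref{existence}, and fully faithful by Proposition \ref{uniqueness}. For a
Picard groupoid $\C P$, the full subgroupoid $\Det(\C C_\bullet,\C P)$ of
$\Det^{nc}(\C C_\bullet,\C P)$ is closed under isomorphisms. By Lemma
\ref{symmetric}, its preimage under the first equivalence is
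$\Hom^\otimes_c(V,\C P)$. This gives the second equivalence.
\end{proof}

\end{document}
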